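# Exact Counting Abstraction and the Decidability Border for Structured Parameterized Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study networks of finite-state processes whose architecture is given by a graph grammar. For these networks, counting abstraction is known to be sound, and coverability is known to be decidable when the processes only pass pebbles. We show that a refined counting abstraction is *exact*, for finite and infinite executions, on a class that combines token passing with any number of valueless tokens, rendez-vous cliques and arbitrary controllers. Parameterized model checking of indexed linear temporal logic is decidable for this class, over all vertex-replacement grammars. We also classify all process templates without self-loops or internal transitions: coverability over hyperedge-replacement grammars is decidable in two explicit cases and undecidable in every other.

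## 1 Introduction

A protocol is written once and deployed on many networks, so its correctness is a property of a family of architectures. Graph grammars describe such families by recursive rules. Hyperedge-replacement (HR) grammars generate sparse families, such as rings and trees with linked leaves. Vertex-replacement (VR) grammars also generate dense ones, such as cliques and layered datacenter networks.

Bozga, Iosif, Sangnier and Villani [4] showed that coverability is undecidable for networks given by HR grammars, and offered two separate remedies. One is a counting abstraction that over-approximates a family by finitely many Petri nets. The other is a decision procedure for coverability in *pebble-passing systems*, whose processes have two states, with and without a pebble. The second result restricts the processes and leaves the grammar free.

This raises two questions. When can counting be made exact? And which processes can be verified on *every* family defined by a grammar, and against which properties?

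**Contributions.** We consider networks made of *cells* and a *hub*. A cell alternates between two kinds of action, such as receiving and sending a token. It may have internal states, and cells may be connected in any way. Hub processes run arbitrary automata, but those of the same type must be interchangeable in the network. A single controller satisfies this condition, and so do the members of a clique.

First, we compute from any VR grammar of such networks finitely many Petri nets that have exactly the finite and infinite behaviors of the hub (Theorem 1). Cells are counted according to the hub actions that can reach them, whatever their process type. Nothing is lost, because every interaction between cells can be moved to the start of the execution or absorbed into an action of the hub.

Second, the networks that satisfy an indexed LTL\X property form an effectively MSO-definable set (Theorem 2). Hence parameterized model checking, including liveness, is decidable for VR grammars, with no bound on the number of tokens. A special case answers the question of Iosif, Sangnier and Villani [12] whether the decidability result of [4] carries over to VR grammars.

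Third, we locate the decidability border for templates without self-loops or internal transitions, when the grammar chooses the initial states and the interactions (Theorem 3). Coverability over HR grammars is decidable if and only if the template is acyclic, or every walk of three transitions is back at its start after two. For templates without terminal states there is no middle ground: either Theorems 1 and 2 apply, or plain coverability is undecidable.

**Related Work.** German and Sistla [11] showed that counting is exact for cliques with a controller. A separate line of work treats token passing. With one valueless token, cut-offs exist on rings [10] and on general graphs [5, 1], and model checking is decidable on MSO-definable families of bounded clique-width [2]. Aminof and Rubin [3] allow a fixed number of tokens. Several of these results cover branching time, and [3] admits token values under restrictions. We consider only linear time and valueless tokens, but remove the bound on their number. Undecidability is known when all processes may use token values [14] or directions [1] freely. Delpy, Muscholl and Sutre [9] obtain decidability on trees by bounding the depth or the number of communication phases.

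We build on several earlier ideas. Lemma 1 extends the characterization of fireable sequences in [4], and bounding the number of steps per process also comes from there. Recording paths between observed processes goes back to Clarke et al. [5]. Lemma 2 is a reduction argument in the style of Lipton [13]. Lemma 5 computes a downward closure through unboundedness tests, as in [16]. It decides these tests by duality and cost functions, as is done for flows in [6].

## 2 Preliminaries

### 2.1 Petri Nets

A *net* is a Petri net with labeled transitions and no fixed initial marking. We write $|m|$ for the number of tokens in a marking $m$. A *trace* of $(N,m)$ is the sequence of labels of a finite or infinite firing sequence of $N$ from $m$. Increasing $m$ preserves traces.

An *$\omega$-marking* $w$ maps places to $\mathbb N\cup\{\omega\}$. We write ${\downarrow}w$ for the set of ordinary markings below $w$, and extend this notation to sets. By Dickson's lemma, each downward-closed set of markings equals ${\downarrow}W$ for a finite set $W$ of $\omega$-markings. The finitely many minimal markings outside ${\downarrow}W$ are computable from $W$.

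**Fact 1 (Valk and Jantzen [15]).** *Given a net and a transition $t$, one can compute the minimal markings from which some firing sequence fires $t$ infinitely often.*

### 2.2 Parameterized Systems

A *process type* is a finite automaton with an initial state, whose transitions are either internal or labeled by an *action*. Distinct types have disjoint sets of states. A *copy* of a type is obtained by renaming its states.

A *system* is a finite graph whose vertices, called *processes*, are labeled by types. An edge $(u,(a,b),v)$ joins two distinct processes and carries a pair of actions. A *step* is either an internal transition of one process, or the firing of such an edge, in which $u$ takes an $a$-transition and $v$ takes a $b$-transition. A *run* is a finite or infinite sequence of steps from the initial configuration. No fairness is assumed. The model of [4] is the case where each observable transition has its own action.

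A system *covers* a map $m$ from states to $\mathbb N$ if some reachable configuration has at least $m(q)$ processes in each state $q$.

### 2.3 Grammars and Logic

We use the standard HR and VR grammars [8], and call the systems generated by a grammar its *instances*. Monadic second-order logic (MSO) quantifies over vertices and sets of vertices. MSO₂ also quantifies over edges and sets of edges. Parallel edges with the same label have no effect on runs, so we keep or merge them as convenient. We need only the following facts.

**Fact 2 (see [8]).**

1. *Each HR grammar can be effectively translated into an equivalent VR grammar.*
2. *The terms derived by a VR grammar form a regular set of trees. The vertices of the graph denoted by a term are leaves of the term, and its labels and edges are defined in the term by computable MSO formulas.*
3. *Given a VR grammar and an MSO sentence, one can compute a grammar for the instances that satisfy the sentence, and decide whether there are any. The same holds for HR grammars and MSO₂.*

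**Fact 3 (Colcombet and Löding [7]).** *Consider an MSO sentence over finite ranked trees with additional atoms $|X|\le n$ that occur only positively. It is decidable whether there is a value of $n$ for which the sentence holds on all trees.*

Let $\varphi(v_1,\dots,v_k)$ be a formula of LTL\X, that is, linear temporal logic without the next operator, whose atoms say that process $v_i$ is in state $q$. We write $\mathsf E\varphi(v_1,\dots,v_k)$ if some infinite run satisfies $\varphi$. The logic MSO[LTL] is MSO with these statements as additional atoms. It contains prenex indexed LTL\X with arbitrary quantifier alternation.

The *coverability problem* asks whether some instance of a given grammar covers a given $m$. The *model checking problem* asks whether all instances satisfy a given MSO[LTL] sentence.

## 3 Exact Counting Abstraction

### 3.1 Toggle Systems

**Definition 1.** A process type is a *toggle* if there are nonempty sets of actions $A_0,A_1$ such that the action sequences of its finite paths from the initial state are exactly the prefixes of the words in $(A_0A_1)^*$.

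**Definition 2.** Fix finitely many *cell types*, which are toggles, and finitely many *hub types*, which are arbitrary. A system over these types is a *toggle system* if exchanging any two processes of the same hub type is an automorphism of the system.

This condition is first-order, so one can decide whether a grammar generates only toggle systems.

*Example 1.* The pebble-passing types of [4] are toggles. So is the worker with a critical section from the running example of [4], which is not a pebble-passing type. Every direction-unaware token-passing template of [10, 1] is a toggle, whether it starts with or without a token. The grammar chooses the type of each process, so the number of tokens is unbounded.

A hub type that occurs once is an unrestricted controller, which may address different sets of neighbors by different actions. A hub type that occurs many times models the members of a clique or the leaves of a star.

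A *hub step* is a step in which a hub process takes part. Its label is the transition, or unordered pair of transitions, taken by hub processes. The *hub trace* of a run is the sequence of labels of its hub steps.

**Theorem 1.** *Given a VR grammar of toggle systems, one can compute finitely many nets $N_i$ and $\omega$-markings $w_i$ with the following property. A finite or infinite sequence is a hub trace of some instance if and only if it is a trace of $(N_i,m)$ for some $i$ and some $m\in{\downarrow}w_i$.*

**Theorem 2.** *Given the cell and hub types and an LTL\X formula $\varphi$, one can compute an MSO formula equivalent to $\mathsf E\varphi$ on all toggle systems. Consequently, the model checking problem is decidable for VR grammars, and hence for HR grammars, of toggle systems.*

We first study cells as single bits. We then fold one system into a net, and finally compute the initial markings that a grammar can produce.

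### 3.2 Firing Sequences

Let $V$ be a finite set of cells. A *valuation* is a map $c:V\to\{0,1\}$. A *literal* $x=(v,b)$ is *true* in $c$ if $c(v)=b$, and its complement is $\bar x=(v,1-b)$. A *move* is a set of one or two literals on distinct cells. It is enabled when its literals are true. Firing it *consumes* them, that is, makes them false.

A set $E$ of binary moves defines a directed graph on literals, with arcs
$$\bar x\to y\quad\text{and}\quad\bar y\to x\qquad\text{for each }\{x,y\}\in E.$$
We write $x\leadsto_E y$, or just $x\leadsto y$, if there is a possibly empty path from $x$ to $y$. Note that $x\leadsto y$ if and only if $\bar y\leadsto\bar x$.

A path can be used whatever the values of the cells inside it:

**Lemma 1.** *Let $x_0\to\dots\to x_n$ be a path such that $x_n$ is true in $c$. Let $\mu$ be the multiset of the moves $\{\bar x_{i-1},x_i\}$, for $1\le i\le n$.*

1. *The unary move $\{x_0\}$ and some sub-multiset of $\mu$ can be fired from $c$, in some order, so that exactly the cell of $x_n$ ends up changed.*
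2. *Suppose that $x_0$ is false in $c$ and lies on a different cell from $x_n$. Then some sub-multiset of $\mu$ can be fired from $c$ so that exactly these two cells end up changed.*

*Proof.* Give $(v,0)$ the effect $+1$ at $v$, and $(v,1)$ the effect $-1$ at $v$. The effect of a multiset of moves is the sum over its literals.

Suppose that a multiset $\nu$ has effect $c'-c$, where $c'\ne c$ is a valuation. At each cell, the literal true in $c$ occurs in $\nu$ once more than its complement if $c$ and $c'$ differ there, and equally often otherwise. So $\nu$ has more true than false occurrences of literals. A disabled move has at least as many false as true literals. Hence some move of $\nu$ is enabled.

Fire this move, remove it from $\nu$, and repeat until $c'$ is reached. The remaining moves have effect zero, so they contain an even number of literal occurrences.

For (2), take $\nu=\mu$, whose effect is that of consuming $\bar x_0$ and $x_n$. For (1), add the move $\{x_0\}$, so that the effect is that of consuming $x_n$. By parity, the only unary move is not among the remaining ones. ∎

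The next lemma is the reason why counting is exact.

**Lemma 2.** *Suppose that a finite sequence of moves leads from $c$ to $c'$. Let $\{x_1\},\dots,\{x_n\}$ be its unary moves, in order. Let $E_0$ be the set of its binary moves, and $E_i$ the set of those fired after $\{x_i\}$. There are literals $y_i$ with $x_i\leadsto_{E_i}y_i$ such that some sequence of moves from $E_0$, followed by $\{y_1\},\dots,\{y_n\}$, leads from $c$ to $c'$.*

*Proof.* We use induction on the length of the sequence. Appending a unary move preserves the required form. Now append a binary move $\{x,y\}$, which belongs to every $E_i$.

If no $y_i$ lies on the cell of $x$ or of $y$, the new move commutes with all unary moves, and we place it just before them.

Otherwise, take the last such $y_i$, say on the cell of $x$. Both $x$ and $y$ are true after $\{y_n\}$. Hence $y_i=\bar x$, and $y$ is true when $\{y_i\}$ is fired. Replace $y_i$ by $y$ and omit the new move. The later unary moves concern other cells and remain enabled. At the end $x$ and $y$ are false, as required. Finally, $x_i\leadsto\bar x\to y$. ∎

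It remains to describe the initial sequence of binary moves. Two distinct cells are *linked in $c$* if their literals $x,y$ that are true in $c$ satisfy $\bar x\leadsto_E y$. This relation is symmetric.

**Lemma 3.** *A valuation $c'$ is reachable from $c$ by moves from $E$ if and only if the cells on which they differ can be partitioned into pairs linked in $c$.*

*Proof.* For "if", apply Lemma 1(2) to each pair in turn.

For "only if", we maintain such a partition along a firing sequence. Let $o(v)$ be the literal of $v$ that is true in $c$. Let $v^*$ be the partner of $v$, with $v^*=v$ if $v$ has its original value. In both cases, the currently true literal of $v$ has a path to $o(v^*)$.

Fire a move $\{x,y\}$ on cells $u,v$. If $u^*=v$, delete this pair. Otherwise, delete the pairs containing $u$ or $v$ and add $\{u^*,v^*\}$. The pairs again partition the changed cells, and the new pair is linked because
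$$\overline{o(u^*)}\leadsto\bar x\to y\leadsto o(v^*).\qquad∎$$

### 3.3 Folding

Let $S$ be a toggle system. The *bit* of a cell is the parity of the number of actions it has performed, so the initial valuation is $\mathbf 0$. Write $A_i(v)$ for the set $A_i$ of the type of $v$. Let $E$ consist of the moves $\{(u,i),(v,j)\}$ for which some edge $(u,(a,b),v)$ has $a\in A_i(u)$ and $b\in A_j(v)$.

A *port* is a pair of a hub type and one of its actions. It is *attached* to the literal $(v,i)$ if an edge synchronizes this action, in a process of this type, with an action of $v$ from $A_i(v)$. By Definition 2, all processes of that type then have such an edge. We define
$$R(y)=\{\pi\mid \text{the port }\pi\text{ is attached to some }x\text{ with }x\leadsto_E y\}.$$

Let $J(S)$ be the set of unordered pairs of ports, possibly equal, that are synchronized by an edge between hub processes. Again by Definition 2, such an edge joins any two distinct processes of the types concerned.

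For each set $J$ of pairs of ports we define a net $N_J$. Its places are the states of the hub types and the pairs $(R,R')$ of sets of ports. It has three kinds of transition, each labeled by the hub transitions that it uses:

- an internal hub transition, which moves one token between states;
- two hub transitions whose ports form a pair in $J$, which move two tokens;
- a hub transition with port $\pi$, together with the transfer of a token from $(R,R')$ to $(R',R)$, where $\pi\in R$.

For a valuation $c$, the marking $\mathrm{fold}_S(c)$ has one token per process. A hub process contributes to its initial state. A cell whose true literal is $x$ contributes to $(R(x),R(\bar x))$. We put
$$I(S)=\{\mathrm{fold}_S(c)\mid c\text{ is reachable from }\mathbf 0\text{ by moves from }E\}.$$

*Example 2.* Consider a token ring with one controller. Empty cells contribute to $(\{\mathsf{send}\},\{\mathsf{recv}\})$ and full cells to the reversed pair. Now delete an edge between two cells. The cells before the gap lose the port $\mathsf{recv}$, and those after it lose $\mathsf{send}$. The net thus records that a token sent by the controller cannot return. Folding cells by process type alone would lose this information.

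**Proposition 1.** *The hub traces of $S$ are exactly the traces of $(N_{J(S)},m)$, for $m\in I(S)$.*

*Proof.* First, replacing each cell by its bit preserves hub traces. Every run induces a run over bits. Conversely, in a run over bits, each cell performs a word that alternates between $A_0$ and $A_1$. Its type has a path with this action sequence, by König's lemma if the word is infinite. We insert the internal transitions of that path into the run.

Next, define a *direct run* as follows. It starts with the hub in its initial states and with any valuation reachable from $\mathbf 0$ by $E$. It has only hub steps. When a hub transition with port $\pi$ synchronizes with a cell, it may consume any true literal $y$ such that $\pi\in R(y)$.

By Lemma 1(1), a direct run expands into a run with the same hub trace. Conversely, regard each synchronization of a hub process with a cell as a unary move. Lemma 2 then turns a finite run into a direct run with the same hub trace. This covers all finite hub traces. For an infinite hub trace, the direct runs of its prefixes form an infinite, finitely branching forest with finitely many roots. König's lemma gives a direct run for the whole trace.

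Finally, in a direct run, hub processes in the same state have the same possible steps, and so do cells that contribute to the same place. Counting therefore maps direct runs to firing sequences of $N_{J(S)}$. Every firing sequence from a marking in $I(S)$ lifts, step by step, to a direct run. ∎

### 3.4 Initial Markings

The nets $N_J$ do not depend on the size or shape of the system, and they all have the same places. We now determine their initial markings.

**Lemma 4.** *For each marking $m$, one can compute an MSO sentence $\gamma_m$ that holds in a toggle system $S$ if and only if $m\in{\downarrow}I(S)$.*

*Proof.* Suppose that $m\le\mathrm{fold}_S(c)$ with $c$ reachable. Choose $|m|$ processes that supply the tokens of $m$. Among the linked pairs given by Lemma 3, keep only those containing a chosen process. By Lemma 3, flipping just these pairs gives a reachable valuation, and the chosen processes contribute as before.

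Thus $m\in{\downarrow}I(S)$ if and only if flipping at most $|m|$ disjoint pairs linked in $\mathbf 0$ leaves at least $m(p)$ contributors to each place $p$. This statement is first-order in the labels, the edges and $\leadsto$. The relation $\leadsto$ is MSO-definable, since a set of literals is a pair of sets of vertices. ∎

Fix a VR grammar of toggle systems. Let $D_J$ be the union of the sets ${\downarrow}I(S)$ over its instances with $J(S)=J$. Membership in $D_J$ is decidable by Lemma 4 and Fact 2.

**Lemma 5.** *One can compute a finite set $W_J$ of $\omega$-markings such that $D_J={\downarrow}W_J$.*

*Proof.* We first show how to decide whether ${\downarrow}w\subseteq D_J$. Let $w_0$ be $w$ with $\omega$ replaced by $0$. For a place $p$, a *$p$-witness* is either

- a singleton $\{v\}$ such that $v$ contributes to $p$ in $\mathrm{fold}_S(\mathbf 0)$, or
- a pair $\{u,v\}$ linked in $\mathbf 0$ such that $v$ contributes to $p$ when its bit is $1$.

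We claim that ${\downarrow}w\subseteq D_J$ is equivalent to the following condition:

> $(*)$ For every $n$, there is an instance $S$ with $J(S)=J$ that satisfies $\gamma_{w_0}$ and in which, for each $p$ with $w(p)=\omega$, no set of at most $n$ vertices meets all $p$-witnesses.

Assume the inclusion. Given $n$, replace $\omega$ by $2n+1$ in $w$. The resulting marking lies below some $\mathrm{fold}_S(c)\in I(S)$ with $J(S)=J$, so $S$ satisfies $\gamma_{w_0}$. Partition the processes into the linked pairs of Lemma 3 and singletons. Every block containing a contributor to $p$ is a $p$-witness. If $w(p)=\omega$, there are at least $n+1$ such blocks, and they are disjoint. This proves $(*)$.

Assume $(*)$, let $m\in{\downarrow}w$, and take the instance for $n=2|w_0|+2|m|$. As in Lemma 4, choose at most $|w_0|$ disjoint singletons and linked pairs that supply $w_0$. For each $p$ with $w(p)=\omega$, add $m(p)$ further $p$-witnesses, each disjoint from all earlier choices. This is possible because at most $n$ vertices are ever chosen. Flipping the chosen pairs gives a marking of $I(S)$ above $m$. This proves the claim.

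The negation of $(*)$ says that, for some $n$, all instances satisfy
$$J(S)\ne J\ \vee\ \neg\gamma_{w_0}\ \vee\bigvee_{w(p)=\omega}\exists X\,\big(|X|\le n\ \wedge\ X\text{ meets all }p\text{-witnesses}\big).$$
By Fact 2(2), this translates into a statement about trees of the form decided by Fact 3.

Now enumerate the finite sets $W$ of $\omega$-markings. For each one, test whether ${\downarrow}w\subseteq D_J$ for all $w\in W$, and whether no minimal marking outside ${\downarrow}W$ belongs to $D_J$. Since $D_J$ is downward-closed, both tests succeed exactly when $D_J={\downarrow}W$, and such a set $W$ exists. ∎

*Proof of Theorem 1.* Take the pairs $(N_J,w)$, for all $J$ and all $w\in W_J$. The result follows from Proposition 1 and Lemma 5, because increasing a marking preserves traces. ∎

### 3.5 Model Checking

*Proof of Theorem 2.* In an infinite run of a finite system, some process $u$ moves infinitely often. We quantify $u$ existentially, and distinguish the finitely many cases for the types of $v_1,\dots,v_k,u$ and the equalities between them.

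Give each of these processes its own fresh copy of its type, and declare the copies to be hub types. The result $S'$ is a toggle system with the same runs. Its hub trace determines the sequence of states of $v_1,\dots,v_k$ up to stuttering, and LTL\X is invariant under stuttering. So we can compute a Büchi automaton $\mathcal A$ such that $\mathsf E\varphi(v_1,\dots,v_k)$ holds if and only if, for some $u$, the system $S'$ has an infinite hub trace accepted by $\mathcal A$.

Consider the nets $N_J$ for the enlarged set of hub types. Let $U_J$ be the upward-closed set of markings from which $N_J$ has a trace accepted by $\mathcal A$. Form the product of $N_J$ and $\mathcal A$, with one extra place per state of $\mathcal A$. Apply Fact 1 to each transition that enters an accepting state. Keep the minimal markings whose part in $\mathcal A$ is empty or is a single token on the initial state, and project them to $N_J$. This gives a finite set $B_J$ whose upward closure is $U_J$.

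By Proposition 1 and Lemma 4, $S'$ has an accepted hub trace if and only if it satisfies
$$\bigvee_J\Big(J(S')=J\ \wedge\bigvee_{m\in B_J}\gamma_m\Big).$$
The labels of $S'$ are first-order definable in the original system from $v_1,\dots,v_k,u$, so this yields the required formula. Replacing each temporal atom turns an MSO[LTL] sentence into an MSO sentence, and Fact 2 gives decidability. ∎

**Corollary 1.** *For a VR grammar of toggle systems, coverability is decidable, and one can compute a grammar for exactly the instances that violate a given MSO[LTL] sentence. For fixed types and a fixed $\varphi$, the statement $\mathsf E\varphi$ can be checked in polynomial time on toggle systems of arbitrary shape.*

*Proof.* For coverability, add an isolated hub process with an internal self-loop, so that every finite run extends to an infinite one. Then ask for $|m|$ distinct processes that are eventually in the required states at the same time. The grammar is given by Fact 2(3). The last claim holds because the formula constructed above is first-order in the labels, the edges and $\leadsto$. ∎

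## 4 The Decidability Border

We now ask which other processes can be placed freely on a network. We work in the model of [4], where an edge may synchronize any two observable transitions.

**Definition 3.** A *template* $T$ is a finite directed multigraph of states and transitions, without self-loops. Each transition is observable and has its own action. A *$T$-type* is a copy of $T$ with any state chosen as initial. $\mathsf{Cover}(T)$ is the coverability problem for HR grammars over $T$-types.

Several templates are treated as one by taking their disjoint union. The pebble-passing types arise from the cycle on two states.

We call $T$ *shallow* if every walk $q_0\to q_1\to q_2\to q_3$ has $q_2=q_0$. A state is *dead* if it has no outgoing transition, and *live* otherwise.

**Theorem 3.** *$\mathsf{Cover}(T)$ is decidable if and only if $T$ is acyclic or shallow.*

**Corollary 2.** *Let $T$ have no dead state. Either every $T$-type is a toggle, so that Theorems 1 and 2 apply with any hub, or $\mathsf{Cover}(T)$ is undecidable.*

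*Proof.* Such a template has a cycle. If it is shallow, every walk of length two returns to its start. The states reachable from any initial state then form a cycle of length two, possibly with parallel transitions, and the type is a toggle. Otherwise, Theorem 3 gives undecidability. ∎

We prove the two decidable cases of Theorem 3 by bounding the number of steps per process (Sections 4.1 and 4.2). Section 4.3 treats all remaining templates.

### 4.1 Bounded Activity

The *activity* of a sequence of steps is the largest number of these steps in which a single process takes part.

**Lemma 6.** *Given an HR grammar over $T$-types, a target $m$ and a number $B$, one can decide whether some instance covers $m$ by a run of activity at most $B$.*

*Proof.* We express the property in MSO₂ and apply Fact 2(3). The formula guesses, for each process, a local path of length at most $B$ from its initial state. It also guesses sets of edges $F_{ij}$, for $1\le i,j\le B$. An *event* is a triple $(e,i,j)$ with $e\in F_{ij}$. It stands for a firing of $e$ as the $i$-th step of its source and the $j$-th step of its target. The formula requires that:

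- both positions of each event exist and carry the transitions in the label of its edge;
- each position of each local path belongs to exactly one event;
- the precedence between events induced by the local paths is acyclic;
- the final states of the local paths cover $m$.

Acyclicity says that every nonempty set of events has a minimal element, and a set of events is a tuple of $B^2$ sets of edges. A covering run of activity at most $B$ yields such a guess. Conversely, any linear order extending the precedence is such a run. ∎

If $T$ is acyclic, the activity of every run is less than the number of states of $T$. This settles the acyclic case.

### 4.2 Shallow Templates

By Lemma 6, the shallow case follows from the next statement.

**Proposition 2.** *Let $T$ be shallow and $K=|m|$. If a system over $T$-types covers $m$, then it does so by a run of activity at most $2^{K+4}(K+2)$.*

Fix a covering run $\rho$, and delete the edges that it does not fire. By shallowness, each process alternates in $\rho$ between its initial state and one other live state, until it possibly enters a dead state. We treat every process as a cell whose bit is the parity of its number of steps. While the process is *alive*, that is, in a live state, its bit and its state determine each other.

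Each remaining edge is thus a binary move, which requires both of its cells to be alive. A literal of an edge is *fatal* if the corresponding transition enters a dead state. An edge is *safe* if neither literal is fatal. The new difficulty is that a path can no longer be used once one of its cells has died.

A literal *holds* if it is true and its cell is alive. Let $O$ be a set of literals that hold in a configuration $c$. We write $d\succeq(c,O)$ if all literals of $O$ hold in $d$ and every cell alive in $c$ is alive in $d$.

**Lemma 7.** *Suppose that a factor of $\rho$ leads from $c$ to $c'$, and let $O'$ be a set of at most $r$ literals that hold in $c'$. There is a set $O$ of at most $2r$ literals that hold in $c$, such that from every $d\succeq(c,O)$ some sequence of steps of activity at most $8r+1$ leads to a configuration $d'\succeq(c',O')$.*

*Proof.* *Rounds.* Let $e_1,\dots,e_n$ be the unsafe steps of the factor. Split each into two unary moves and apply Lemma 2. Fatal literals are left unchanged, because no later move touches their cells. We obtain a valuation $c''$, reachable from $c$ by safe edges between cells alive in $c$, followed by $n$ *rounds*.

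Round $i$ consumes the fatal literals of $e_i$. If $e_i$ has one fatal literal $f_i$ and one non-fatal literal $x_i$, the round also consumes the last literal $y_i$ of a path $P_i$ starting at $x_i$. This path uses safe edges, and all its cells are alive after $e_i$ in $\rho$. We call the cell of $y_i$ the *output* of the round.

*Chains.* From each $z_0\in O'$ we build a chain of literals. If the cell of $z_t$ is the output of no round, the chain ends. Otherwise, let $i_{t+1}$ be the last round with this output, and put $z_{t+1}=f_{i_{t+1}}$.

For $t\ge1$, the cell of $z_t$ dies in round $i_t$, so $i_{t+1}<i_t$. The literal $z_t$ is true at the end if $t=0$, and just before round $i_t$ otherwise. Its cell is not touched between round $i_{t+1}$ and that moment. Hence $y_{i_{t+1}}=\bar z_t$. For the same reason, the last literal of each chain is true in $c''$.

All literals in all chains lie on distinct cells. Indeed, the cells of $O'$ are distinct and survive, while the cell of $z_{t+1}$ dies in a round whose output is the cell of $z_t$.

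*Shortcuts.* Suppose that two paths $P_{i_t}$ and $P_{i_s}$ of one chain share a literal, with $t<s$. Redefine $P_{i_s}$ by following it to this literal and continuing along $P_{i_t}$. The new path ends in $\bar z_{t-1}$. Its cells are alive after $e_{i_s}$, because $i_s<i_t$. Delete $z_t,\dots,z_{s-1}$ and their rounds from the chain. Repeat as long as possible, and then remove cycles from the paths.

The paths of each chain are now simple and pairwise disjoint as sets of literals. The ends of each chain are unchanged. For consecutive literals $z,z'$ of a chain, there is still a round $i$ such that $f_i=z'$ and $P_i$ leads from $x_i$ to $\bar z$.

*The set $O$.* Let $O''$ consist of the last literals of the chains. By Lemma 3, the cells on which $c$ and $c''$ differ form linked pairs. Keep the at most $r$ pairs that contain a cell of $O''$. Let $O$ consist of the literals true in $c$ on the cells of $O''$ and of the kept pairs. These cells are alive in $c$, and $|O|\le2r$.

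*Replay.* Start from $d\succeq(c,O)$. Flip the kept pairs by Lemma 1(2), using simple paths. Now $O''$ holds. Then go through the rounds that remain in the chains, in increasing order.

Consider round $i$, with $z$ and $z'=f_i$ as above. By induction, $z'$ holds, and every dead cell was dead in $\rho$ before $e_i$. If $z$ is true, do nothing. Otherwise, apply Lemma 1(1) to $P_i$, firing $e_i$ in place of the unary move $\{x_i\}$. This is possible because the cells of $P_i$ are alive and the cell of $z'$ is not among them.

In both cases $z$ holds afterwards. Only the cells of $z$ and $z'$ can end up changed, so the other chains are not disturbed. We finish in some $d'\succeq(c',O')$.

A cell has two literals, and each literal on a path accounts for at most two steps. So a cell takes at most four steps per kept pair, four per chain, and one fatal step. The activity is at most $8r+1$. ∎

*Proof of Proposition 2.* Choose $K$ processes that supply $m$ at the end of $\rho$. Cut $\rho$ at the steps in which one of them dies. This leaves at most $K+1$ factors.

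Start with the final literals of the chosen processes that survive, and work backwards. Across a factor, apply Lemma 7. Across a cut step, discard any literals on its two cells and add the two literals that it consumes. The sets to which Lemma 7 is applied have sizes at most $r_0=K$ and $r_{j+1}=2r_j+2$, so that $r_j+2=2^j(K+2)$.

Now go forwards from the initial configuration, alternating the sequences given by Lemma 7 with the cut steps. Each cut step is enabled, and firing it establishes the hypothesis of Lemma 7 for the next factor. Each chosen process ends in the same state as in $\rho$. The activity is at most
$$\sum_{j=0}^K(8r_j+2)\le2^{K+4}(K+2).\qquad∎$$

### 4.3 Undecidability

**Proposition 3.** *If $T$ is neither acyclic nor shallow, then $\mathsf{Cover}(T)$ is undecidable, already for three fixed $T$-types and $|m|=1$.*

*Proof.* Since $T$ is not shallow and has no self-loops, it has a walk
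$$q_0\xrightarrow{t_1}q_1\xrightarrow{t_2}q_2\xrightarrow{t_3}q_3$$
with $q_0,q_1,q_2$ distinct. It also has a simple cycle of transitions $s_1,\dots,s_n$, with $n\ge2$. Let $\mathsf p$ and $\mathsf p'$ be two $T$-types that start in $q_0$, and let $\mathsf c$ be one that starts at the source of $s_1$. Recall that a process can take a transition only if an incident edge mentions it. A *helper* is a process of type $\mathsf p$ with a single edge, which uses its transition $t_1$.

We reduce from the undecidable problem whether two context-free languages $L_1,L_2\subseteq\{a,b\}^*$ intersect.

*Channels.* For each $x\in\{a,b,\#,\mathsf{ack}\}$ there is a process $C_x$ of type $\mathsf c$. Each of its transitions $s_3,\dots,s_n$ is synchronized with arbitrarily many helpers. It will use only the transitions of the cycle, so it never takes $s_2$ more often than $s_1$.

*Scripts.* A sequence of $k$ instructions, each of the form $\mathsf{put}\,x$ or $\mathsf{get}\,x$, is represented by processes $g_0,\dots,g_k$ and $h_1,\dots,h_k$ of type $\mathsf p$. Two helpers let $g_0$ take $t_1$ and $t_2$. For each $i\ge1$ there is an edge $(g_{i-1},(t_3,t_1),g_i)$. The $i$-th instruction adds two more edges:
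$$\begin{array}{lll}\mathsf{put}\,x:&(g_i,(t_2,t_1),h_i),&(h_i,(t_2,s_1),C_x);\\[2pt]\mathsf{get}\,x:&(C_x,(s_2,t_1),h_i),&(h_i,(t_2,t_2),g_i).\end{array}$$

The instruction is *executed* when $g_i$ takes $t_2$. Since $q_0,q_1,q_2$ are distinct, $h_i$ can only take $t_1$, then $t_2$, and then stop. So each instruction is executed at most once. The first three transitions of $g_i$ can only be $t_1,t_2,t_3$, so the instructions of a script are executed in order. Moreover, at all times and for each channel,
$$\text{executed gets}\ \le\ \text{firings of }s_2\ \le\ \text{firings of }s_1\ \le\ \text{executed puts}.\tag{1}$$

*Instances.* For $\alpha\in L_1$ and $\beta\in L_2$, an instance consists of the channels and two scripts. The *sender* has the instructions $\mathsf{put}\,x;\ \mathsf{get}\,\mathsf{ack}$ for each successive letter $x$ of $\alpha\#$. The *receiver* has $\mathsf{get}\,x;\ \mathsf{put}\,\mathsf{ack}$ for each successive letter $x$ of $\beta\#$. Finally, there is one process of type $\mathsf p'$, whose $t_1$ is synchronized with $t_3$ of the sender's last process $g_k$. The target $m$ asks for this process to reach $q_1$.

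Each instruction is a fixed graph with six sources: $g_{i-1}$, $g_i$ and the four channels. Concatenating such graphs is an HR operation. Hence context-free grammars for $L_1\#$ and $L_2\#$ translate into an HR grammar for these instances. Recursive rules add the helpers of the channels.

*Correctness.* If $\alpha=\beta$ and there are enough helpers, the two scripts run in alternation and the target is reached.

Conversely, suppose that the target is reached. The sender has obtained all its acknowledgments. By (1), the receiver has obtained at least as many letters as $\alpha\#$ has. Consider the moment when it obtains its $i$-th letter. It has put $i-1$ acknowledgments, so the sender has put at most $i$ letters. By (1), the first $i$ letters of $\beta\#$ and of $\alpha\#$ then form the same multiset. This holds for each $i$ up to the length of $\alpha\#$. Hence $\alpha\#$ is a prefix of $\beta\#$, and $\alpha=\beta$. ∎

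This completes the proof of Theorem 3. Only the four channels use a cycle. So the acyclic case cannot in general be combined with a hub: adding four two-state processes to networks over any template that is not shallow makes coverability undecidable.

## 5 Conclusions

Counting abstraction is exact for token-passing networks once cells are grouped by the hub actions that can reach them. This gives one decision procedure for linear-time properties of cliques, of token passing with unboundedly many tokens, and of their combinations, over all VR grammars. Among templates without self-loops or internal transitions, the acyclic and the shallow ones are the only ones with decidable coverability over HR grammars.

The classification does not cover self-loops, internal transitions or restricted sets of interactions. We have also not determined the complexity of the model checking problem, or whether Theorem 2 extends to shallow templates with dead states.
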